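\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ls}{L^2_{\rm sym}(\mathbb S)}
\renewcommand{\hat}{\widehat}

\title{\textbf{A Short Proof of It\^o's Formula for the\\ Rearranged Stochastic Heat Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of the It\^o formula of Delarue and Hammersley for the Rearranged Stochastic Heat Equation (RSHE), a heat equation on the circle that is forced by a coloured noise and reflected in the cone of symmetric quantile functions. According to the formula, the reflection does not act on functions on $\cP_2(\bR)$ that are smooth in Lions' sense. We derive this from the definition of a solution by a sign argument. The reflection can only increase a function whose Lions derivative is non-decreasing in space, and it does not act on the second moment. A test function and its opposite both acquire such a derivative when a multiple of the second moment is added, so the reflection acts on neither. The proof rests on the finite-dimensional It\^o formula and dominated convergence. It needs no splitting scheme, rearrangement inequality or moment estimate.
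\end{abstract}

\section{Introduction}

\subsection{Rearranged Stochastic Heat Equation}

Let $\bS=\bR/\mathbb Z$. Delarue and Hammersley introduced in \cite{DH} the Rearranged Stochastic Heat Equation (RSHE)
\begin{equation}
\label{eq:RSHE}
dX_t(x)=\Delta X_t(x)\,dt+dW_t(x)+d\eta_t(x),\qquad x\in\bS,\quad t\ge0 .
\end{equation}
It is posed in the space $\Ls$ of even square-integrable functions, of which $e_0=1$ and $e_m=\sqrt2\cos(2\pi m\,\cdot)$, $m\ge1$, form an orthonormal basis. The noise is
\begin{equation}
\label{eq:noise}
W_t:=\sum_{m\in\bN_0}\lambda_m\beta^m_te_m,\qquad\text{with}\quad c_\lambda:=\sum_{m\in\bN_0}\lambda_m^2<\infty,
\end{equation}
where $\bN_0=\{0,1,\dots\}$ and the $\beta^m$ are independent Brownian motions for a filtration $\mathbb F$ satisfying the usual conditions.

The reflection $\eta$ is a second unknown. It keeps $X$ in the closed convex cone $U^2(\bS)$ of those elements of $\Ls$ that have a version which is non-increasing on $(0,1/2)$. Such an element $u$ is a symmetrised quantile function of its law $\cL(u):={\rm Leb}_\bS\circ u^{-1}$. This law belongs to the space $\cP_2(\bR)$ of probability measures with a finite second moment, which we endow with the Wasserstein distance $\mathcal W_2$. Note that $\mathcal W_2(\cL(u),\cL(u'))\le\|u-u'\|_2$ for all $u,u'\in L^2(\bS)$.

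Write $\hat u^m:=\langle u,e_m\rangle$, and let $H^r_{\rm sym}(\bS)$ consist of the even distributions $u$ for which $\sum_m(m\vee1)^{2r}(\hat u^m)^2$ is finite. Following \cite{DH,DHIto}, a solution of \eqref{eq:RSHE} is a pair $(X,\eta)$ with four properties.
\smallskip

\noindent\textbf{RSHE.1} The process $X$ is adapted and has continuous paths in $(U^2(\bS),\|\cdot\|_2)$.
\smallskip

\noindent\textbf{RSHE.2} The process $\eta$ is adapted, has continuous paths in $H^{-2}_{\rm sym}(\bS)$, and $\eta_0=0$. Almost surely, $t\mapsto\langle\eta_t,u\rangle$ is non-decreasing for every $u\in H^2_{\rm sym}(\bS)\cap U^2(\bS)$.
\smallskip

\noindent\textbf{RSHE.3} Almost surely, for all $u\in H^2_{\rm sym}(\bS)$ and $t\ge0$,
\[
\langle X_t-X_0,u\rangle=\int_0^t\langle X_s,\Delta u\rangle\,ds+\langle W_t,u\rangle+\langle\eta_t,u\rangle .
\]

\noindent\textbf{RSHE.4} For each $t\ge0$, $\E[\int_0^te^{\varepsilon\Delta}X_s\cdot d\eta_s]\to0$ as $\varepsilon\searrow0$.
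\smallskip

Here $e^{\varepsilon\Delta}$ is the heat semi-group, and the integral of an $H^2_{\rm sym}(\bS)$-valued path $Z$ against $\eta$ means the pathwise limit
\begin{equation}
\label{eq:riemann}
\int_0^tZ_s\cdot d\eta_s:=\lim_{h\searrow0}\ \sum_{k\ge0\,:\,kh\le t}\langle\eta_{(k+1)h}-\eta_{kh},Z_{kh}\rangle .
\end{equation}
Lemma \ref{lem:eta} shows that the limit exists whenever we use it. By \cite{DH}, there is a unique solution when $\lambda_m\sim m^{-\lambda}$ with $\lambda>1/2$ and $\|X_0\|_2$ has moments of all orders. We will not need this result, as our argument applies to any pair with the four properties above.

\subsection{Main result}

The test functions are functions $\varphi:\cP_2(\bR)\to\bR$, differentiated in the sense of Lions (see \cite[Chapter 5]{CD}). Thus the lift $\Phi(u):=\varphi(\cL(u))$ is required to be continuously Fr\'echet differentiable on $L^2(\bS)$, and its gradient at $u$ is written $x\mapsto\partial_\mu\varphi(\cL(u))(u(x))$. We call $\varphi$ \emph{smooth} if $\partial_\mu\varphi(\mu)(y)$ has a jointly continuous version that is differentiable in $y$ and Lions differentiable in $\mu$, with jointly continuous derivatives $\nabla_y\partial_\mu\varphi(\mu)(y)$ and $\partial^2_\mu\varphi(\mu)(y,z)$.

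Our aim is a new proof of the following result, due to Delarue and Hammersley \cite[Theorem 1.1]{DHIto}. The symbol $D$ denotes the derivative on $\bS$.

\begin{theorem}
\label{thm:ito}
Let $(X,\eta)$ solve \eqref{eq:RSHE} and set $\mu_t:=\cL(X_t)$. Let $\varphi$ be smooth, with $\nabla_y\partial_\mu\varphi$ and $\partial^2_\mu\varphi$ bounded. Then, almost surely, for all $t\ge0$, we have $\int_0^t\|DX_s\|_2^2\,ds<\infty$ and
\begin{equation}
\label{eq:ito}
\begin{split}
\varphi(\mu_t)&=\varphi(\mu_0)-\int_0^t\!\int_\bS\nabla_y\partial_\mu\varphi(\mu_s)\bigl(X_s(x)\bigr)\bigl[DX_s(x)\bigr]^2dx\,ds\\
&\quad+\int_0^t\bigl\langle\partial_\mu\varphi(\mu_s)\bigl(X_s(\cdot)\bigr),dW_s\bigr\rangle
+\frac12\int_0^t\!\int_\bS\nabla_y\partial_\mu\varphi(\mu_s)\bigl(X_s(x)\bigr)F_1(x)\,dx\,ds\\
&\quad+\frac12\int_0^t\!\int_\bS\int_\bS\partial^2_\mu\varphi(\mu_s)\bigl(X_s(x),X_s(y)\bigr)F_2(x,y)\,dx\,dy\,ds,
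\end{split}
\end{equation}
where
\begin{equation}
\label{eq:F}
F_1(x):=\sum_{m\in\bN_0}\lambda_m^2e_m^2(x),\qquad F_2(x,y):=\sum_{m\in\bN_0}\lambda_m^2e_m(x)e_m(y).
\end{equation}
\end{theorem}

The $ds$ terms identify the generator of $(\mu_t)_{t\ge0}$ on smooth functions, and the content of the theorem is that $\eta$ contributes nothing to it. Our hypotheses are slightly weaker than those of \cite{DHIto}. We do not ask $\partial_\mu\varphi$ to be bounded and, once a solution is given, we use no moment of $X_0$ and no information on $(\lambda_m)_{m\in\bN_0}$ beyond \eqref{eq:noise}.

\subsection{Connection with the existing literature and prospects}

The proof in \cite{DHIto} expands $\varphi$ along the splitting scheme by which solutions are constructed in \cite{DH}. Since \eqref{eq:ito} is quadratic in $DX$, the passage to the limit calls for strong control of the scheme in $H^1$. This is obtained from the Riesz rearrangement inequality and from estimates on the higher moments of the gradient. Weak convergence of stochastic integrals and an approximation of the initial condition complete the argument. That proof also yields gradient bounds at fixed times. These are not part of the theorem, and we neither use nor recover them. The formula is applied to mean field games in \cite{DO}. More recently, Delarue and Likibi Pellat \cite[Proposition 7.2]{DLP} obtained a variant for an equation with an entropic drift, again by expanding along a scheme.

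Several of our ingredients come from earlier work. The It\^o formula for $\|X_t\|_2^2$, which is Lemma \ref{lem:energy} below, is \cite[Proposition 2.4]{DHErg}, and its version in expectation is already in \cite{DH}. The invariance of $U^2(\bS)$ under the heat semi-group and the mode by mode construction of a monotone integral against $\eta$ are also from \cite{DH}. The shape-preserving character of the de la Vall\'ee Poussin means goes back to P\'olya and Schoenberg \cite{PS}. We prove what we need of each of these facts.

The sign argument has deterministic relatives. In the study of sticky particles, Natile and Savar\'e \cite{NS} and Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} use the fact that the $L^2$ normal cone to the monotone maps at a point $u$ is orthogonal to the functions of $u$. This does not apply as it stands to $\eta$, which is only distribution-valued. Controlling the production of every smooth entropy by that of the quadratic one is likewise familiar for scalar conservation laws, see \cite{LPT}. Our contribution is to observe that a comparison of this kind reduces Theorem \ref{thm:ito} to the case of the second moment. It would be interesting to know whether it also handles the singular drift of \cite{DLP}.

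\subsection{Strategy of proof}

If $g:\bR\to\bR$ is $C$-Lipschitz, the two maps $y\mapsto Cy\pm g(y)$ are non-decreasing. Hence $CX_t\pm g(X_t)$ belong to $U^2(\bS)$, and \textbf{RSHE.2} and \textbf{RSHE.4} suggest that
\[
|g(X_t)\cdot d\eta_t|\le C\,X_t\cdot d\eta_t=0 .
\]
To turn this formal computation into a proof, we smooth $X$ by a finite-rank operator that preserves $U^2(\bS)$. This operator is introduced in Section \ref{se:2}. In Section \ref{se:3} we deduce from \textbf{RSHE.4} that \eqref{eq:ito} holds for the second moment. In Section \ref{se:4} we deduce from \textbf{RSHE.2} that it holds as an inequality when $\nabla_y\partial_\mu\varphi\ge0$, and we conclude by linearity.

Throughout, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\bS)$, the latter being extended by duality. We put $\kappa_m:=4\pi^2m^2$, so that $\Delta e_m=-\kappa_me_m$, and we read $\|Du\|_2^2=\sum_m\kappa_m(\hat u^m)^2$ as an element of $[0,\infty]$. For $Z$ continuous and adapted in $\Ls$, the integral $\int_0^t\langle Z_s,dW_s\rangle=\sum_m\lambda_m\int_0^t\hat Z^m_s\,d\beta^m_s$, where the series converges in probability, is a continuous local martingale with bracket at most $c_\lambda\int_0^t\|Z_s\|_2^2\,ds$. In particular,
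\begin{equation}
\label{eq:stoch}
\int_0^t\|Z^n_s-Z_s\|_2^2\,ds\to0\ \text{ a.s.}\quad\Longrightarrow\quad\int_0^t\langle Z^n_s-Z_s,dW_s\rangle\to0\ \text{ in probability.}
\end{equation}

\section{Finite-Dimensional Approximation}
\label{se:2}

\subsection{Smoothing}

For $n\ge1$, the de la Vall\'ee Poussin mean of $u\in\Ls$ is the convolution
\[
V_nu:=K_n*u,\qquad K_n(x):=\binom{2n}{n}^{-1}(2\cos\pi x)^{2n}.
\]

\begin{lemma}
\label{lem:V}
We have $V_ne_m=v_{n,m}e_m$, where $v_{n,m}\in[0,1]$ vanishes for $m>n$ and tends to $1$ as $n\to\infty$. The operators $V_n$ and $e^{\varepsilon\Delta}$, $\varepsilon>0$, map $U^2(\bS)$ into itself.
\end{lemma}

In particular, $V_n$ is a contraction and converges strongly to the identity, both in $\Ls$ and in $H^1_{\rm sym}(\bS)$.

\begin{proof}
Expanding $(e^{i\pi x}+e^{-i\pi x})^{2n}$ gives $v_{n,m}=0$ for $m>n$ and, for $m\le n$,
\begin{equation}
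\label{eq:v}
v_{n,m}=\binom{2n}{n}^{-1}\binom{2n}{n+m}=\prod_{j=1}^m\Bigl(1-\frac{2j-1}{n+j}\Bigr)=1-\frac{m^2}{n}+O_m(n^{-2}).
\end{equation}
Let $u\in U^2(\bS)$ and $x\in[0,1/2]$. Since $DK_n$ is odd,
\[
D(V_nu)(x)=\int_0^{1/2}DK_n(z)\bigl[u(x-z)-u(x+z)\bigr]dz .
\]
For $z\in[0,1/2]$ we have $DK_n(z)\le0$. The bracket is non-negative for almost every such $z$, because $u$ is a non-increasing function of the distance to $\mathbb Z$ and $|x-z|\le\min(x+z,1-x-z)$. Hence $V_nu\in U^2(\bS)$. Finally, by \eqref{eq:v} and Parseval's identity, the iterates $V_n^{\lfloor4\pi^2\varepsilon n\rfloor}u$ converge in $L^2(\bS)$ to $e^{\varepsilon\Delta}u$, which therefore lies in the closed set $U^2(\bS)$.
\end{proof}

\subsection{Reflection}

We next express the integrals against $\eta$ through ordinary Stieltjes integrals.

\begin{lemma}
\label{lem:eta}
The following holds almost surely. Each $\hat\eta^m$ is continuous and locally of finite variation. If $Q$ is one of the operators $V_n$ or $e^{\varepsilon\Delta}$, with $Qe_m=q_me_m$, and if $Z$ is a continuous path in $\Ls$, then, for all $t\ge0$,
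\begin{equation}
\label{eq:modes}
\int_0^tQZ_s\cdot d\eta_s=\sum_{m\in\bN_0}q_m\int_0^t\hat Z^m_s\,d\hat\eta^m_s .
\end{equation}
This quantity is non-negative when $Z$ takes its values in $U^2(\bS)$.
\end{lemma}

\begin{proof}
As $|\sin m\theta|\le m\sin\theta$ on $[0,\pi]$, the functions $m^2e_1\pm e_m$ have a non-positive derivative on $[0,1/2]$. Applying \textbf{RSHE.2} to them, we get
\[
|\hat\eta^m_t-\hat\eta^m_s|\le m^2(\hat\eta^1_t-\hat\eta^1_s),\qquad 0\le s\le t,\quad m\in\bN_0,
\]
which proves the first claim. The Riemann sum \eqref{eq:riemann} for $QZ$ equals
\[
\sum_{m\in\bN_0}q_m\sum_{k\ge0\,:\,kh\le t}\hat Z^m_{kh}\bigl(\hat\eta^m_{(k+1)h}-\hat\eta^m_{kh}\bigr).
\]
The inner sum tends to $\int_0^t\hat Z^m_s\,d\hat\eta^m_s$ and, for $h\le1$, its absolute value is at most $m^2\hat\eta^1_{t+1}\sup_{s\le t}\|Z_s\|_2$. Since $\sum_mm^2q_m<\infty$, dominated convergence gives \eqref{eq:modes}. If $Z$ takes its values in $U^2(\bS)$, so does $QZ$ by Lemma \ref{lem:V}, and the Riemann sums are non-negative by \textbf{RSHE.2}.
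\end{proof}

By \textbf{RSHE.3}, the Fourier modes of $X$ are thus continuous semimartingales, with
\begin{equation}
\label{eq:sde}
d\hat X^m_t=-\kappa_m\hat X^m_t\,dt+\lambda_m\,d\beta^m_t+d\hat\eta^m_t,\qquad m\in\bN_0 .
\end{equation}

\section{Energy identity and integrability in $H^1$}
\label{se:3}

The next lemma is the only place where \textbf{RSHE.4} is used.

\begin{lemma}
\label{lem:energy}
Almost surely, for all $t\ge0$, the integral $\int_0^t\|DX_s\|_2^2\,ds$ is finite and
\begin{equation}
\label{eq:energy}
\|X_t\|_2^2+2\int_0^t\|DX_s\|_2^2\,ds=\|X_0\|_2^2+c_\lambda t+2\int_0^t\langle X_s,dW_s\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Expand $(\hat X^m_t)^2$ by means of \eqref{eq:sde}, multiply by $e^{-\varepsilon\kappa_m}$ and sum over $m$. In view of \eqref{eq:modes},
\begin{align*}
\sum_{m\in\bN_0}e^{-\varepsilon\kappa_m}\Bigl[(\hat X^m_t)^2+2\kappa_m\int_0^t(\hat X^m_s)^2ds\Bigr]
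&=\sum_{m\in\bN_0}e^{-\varepsilon\kappa_m}\bigl[(\hat X^m_0)^2+\lambda_m^2t\bigr]\\
&\quad+2\int_0^t\langle e^{\varepsilon\Delta}X_s,dW_s\rangle+2\int_0^te^{\varepsilon\Delta}X_s\cdot d\eta_s .
\end{align*}
Let $\varepsilon\searrow0$. By monotone convergence, the left-hand side tends in $[0,\infty]$ to that of \eqref{eq:energy}. The last integral is non-negative by Lemma \ref{lem:eta} and its mean tends to $0$ by \textbf{RSHE.4}, so it tends to $0$ in probability. Together with \eqref{eq:stoch}, this shows that the right-hand side tends in probability to that of \eqref{eq:energy}, which is finite. Both claims therefore hold almost surely for all rational $t$, and then for all $t$ by monotonicity and continuity.
\end{proof}

\section{Expansion}
\label{se:4}

We turn to the proof of Theorem \ref{thm:ito}. Let $C$ be a bound for $|\nabla_y\partial_\mu\varphi|$ and $|\partial^2_\mu\varphi|$. For $u\in\Ls$, recall that $\Phi(u)=\varphi(\cL(u))$ and set
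\begin{gather*}
G(u)(x):=\partial_\mu\varphi(\cL(u))\bigl(u(x)\bigr),\qquad A(u)(x):=\nabla_y\partial_\mu\varphi(\cL(u))\bigl(u(x)\bigr),\\
S_m(u):=\int_\bS A(u)(x)\,e_m^2(x)\,dx+\int_\bS\int_\bS\partial^2_\mu\varphi(\cL(u))\bigl(u(x),u(y)\bigr)e_m(x)e_m(y)\,dx\,dy .
\end{gather*}
Then $|A|\le C$ and $|S_m|\le2C$, and $G$ is $2C$-Lipschitz on $\Ls$ by the mean value theorem. If $u_n\to u$ in $L^2(\bS)$, then $\cL(u_n)\to\cL(u)$ for $\mathcal W_2$ and $u_n\to u$ in measure. The derivatives of $\varphi$ being jointly continuous, it follows that
\begin{equation}
\label{eq:cont}
A(u_n)\to A(u)\ \text{ in measure},\qquad S_m(u_n)\to S_m(u).
\end{equation}
Thanks to Lemma \ref{lem:energy}, we may define the continuous process
\begin{align*}
R_t(\varphi):=\Phi(X_t)-\Phi(X_0)&+\int_0^t\!\int_\bS A(X_s)[DX_s]^2\,dx\,ds\\
&-\int_0^t\langle G(X_s),dW_s\rangle-\frac12\sum_{m\in\bN_0}\lambda_m^2\int_0^tS_m(X_s)\,ds .
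\end{align*}
It depends linearly on $\varphi$. As the series \eqref{eq:F} converge uniformly, it is the difference between the two sides of \eqref{eq:ito}. By continuity, it suffices to fix $t$ and to prove that $R_t(\varphi)=0$ almost surely.
\medskip

\noindent\textit{First Step.} We expand $\Phi$ along $Y^n:=V_nX$. For $a\in\bR^{n+1}$, put $u_a:=\sum_{m=0}^na_me_m$. The function $(a,y)\mapsto\partial_\mu\varphi(\cL(u_a))(y)$ has the bounded and continuous partial derivatives
\[
\nabla_y\partial_\mu\varphi(\cL(u_a))(y)\qquad\text{and}\qquad\int_\bS\partial^2_\mu\varphi(\cL(u_a))\bigl(y,u_a(z)\bigr)e_m(z)\,dz,\quad0\le m\le n .
\]
We may therefore differentiate $\partial_{a_m}\Phi(u_a)=\langle G(u_a),e_m\rangle$ under the integral sign. This shows that $a\mapsto\Phi(u_a)$ is twice continuously differentiable, with $\partial^2_{a_m}\Phi(u_a)=S_m(u_a)$.

Apply It\^o's formula in $\bR^{n+1}$ to the coordinates $(v_{n,m}\hat X^m)_{0\le m\le n}$ of $Y^n$, whose dynamics are given by \eqref{eq:sde}. The drift is
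\[
\langle G(Y^n_s),\Delta Y^n_s\rangle=-\int_\bS A(Y^n_s)[DY^n_s]^2\,dx,
\]
by an integration by parts, and the terms in $d\hat\eta^m$ add up according to \eqref{eq:modes}. We obtain
\begin{equation}
\label{eq:finite}
\begin{split}
\int_0^tV_nG(Y^n_s)\cdot d\eta_s&=\Phi(Y^n_t)-\Phi(Y^n_0)+\int_0^t\!\int_\bS A(Y^n_s)[DY^n_s]^2\,dx\,ds\\
&\quad-\int_0^t\langle V_nG(Y^n_s),dW_s\rangle-\frac12\sum_{m=0}^nv_{n,m}^2\lambda_m^2\int_0^tS_m(Y^n_s)\,ds .
\end{split}
\end{equation}

\noindent\textit{Second Step.} We let $n\to\infty$ in the right-hand side. For every $s$, we have $Y^n_s\to X_s$ in $L^2(\bS)$, and so $\Phi(Y^n_s)\to\Phi(X_s)$. The last term converges to its counterpart in $R_t(\varphi)$ by \eqref{eq:cont} and dominated convergence, since $|S_m|\le2C$ and $c_\lambda<\infty$. So does the stochastic integral, in probability, by \eqref{eq:stoch} and the inequality
\[
\|V_nG(Y^n_s)-G(X_s)\|_2\le2C\|Y^n_s-X_s\|_2+\|V_nG(X_s)-G(X_s)\|_2,
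\]
whose right-hand side tends to $0$ and is, path by path, bounded uniformly in $n$ and $s\le t$.

There remains the gradient term. By Lemma \ref{lem:energy}, almost surely, $X_s\in H^1_{\rm sym}(\bS)$ for almost every $s$. For such an $s$, we have $DY^n_s\to DX_s$ in $L^2(\bS)$. Hence, by \eqref{eq:cont} and the bound $|A|\le C$,
\begin{align*}
&\int_\bS\bigl|A(Y^n_s)[DY^n_s]^2-A(X_s)[DX_s]^2\bigr|\,dx\\
&\qquad\le C\int_\bS\bigl|[DY^n_s]^2-[DX_s]^2\bigr|\,dx+\int_\bS\bigl|A(Y^n_s)-A(X_s)\bigr|\,[DX_s]^2\,dx\longrightarrow0 .
\end{align*}
The left-hand side is at most $2C\|DX_s\|_2^2$, which is integrable on $[0,t]$, so the convergence can be integrated in $s$. Altogether, \eqref{eq:finite} yields
\begin{equation}
\label{eq:R}
R_t(\varphi)=\lim_{n\to\infty}\int_0^tV_nG(Y^n_s)\cdot d\eta_s\qquad\text{in probability}.
\end{equation}

\noindent\textit{Third Step.} Suppose for a moment that $\nabla_y\partial_\mu\varphi\ge0$. Then $G(Y^n_s)$ is a non-decreasing function of $Y^n_s$, and $Y^n_s\in U^2(\bS)$ by Lemma \ref{lem:V}. Thus $G(Y^n_s)\in U^2(\bS)$, and the integrals in \eqref{eq:R} are non-negative by Lemma \ref{lem:eta}. We have shown that, for every $\varphi$ as in the theorem,
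\begin{equation}
\label{eq:sign}
\nabla_y\partial_\mu\varphi\ge0\quad\Longrightarrow\quad R_t(\varphi)\ge0\ \text{ almost surely.}
\end{equation}

Now let $\psi(\mu):=\frac12\int_\bR y^2\,d\mu(y)$. We have $\partial_\mu\psi(\mu)(y)=y$, $\nabla_y\partial_\mu\psi=1$ and $\partial^2_\mu\psi=0$. So $\psi$ satisfies the hypotheses of the theorem, and \eqref{eq:energy} says exactly that $R_t(\psi)=0$. For a general $\varphi$, the implication \eqref{eq:sign} applies to both $C\psi+\varphi$ and $C\psi-\varphi$. Hence, almost surely,
\[
0\le R_t(C\psi\pm\varphi)=CR_t(\psi)\pm R_t(\varphi)=\pm R_t(\varphi),
\]
that is, $R_t(\varphi)=0$. \qed

\end{document}
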